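\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bern}{Bern}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Stationary Distributions for the Voter Model on Transitive Graphs:\\ Factors of IID and Finitary Codings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
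For the Voter Model on an infinite transitive graph, we show that the stationary distribution $\mu_p$, $0<p<1$, is a factor of IID exactly when the graph is transient, and a finitary factor of IID exactly when the graph is nonamenable.
The first result extends to all transitive kernels. In particular, on every countable amenable group $\mu_p$ is isomorphic to a Bernoulli shift whenever the two opinions coexist, which Sly and Zhang had proved for the nearest neighbor model on $\Z^d$.
\end{abstract}

\section{Introduction}
This paper is about the \emph{Voter Model} on a general homogeneous set of sites.
Let $V$ be a countably infinite set with a base point $o$, and let $\Gamma$ be a group acting transitively on $V$.
Let $q$ be a stochastic matrix on $V$ with $q(\gamma x,\gamma y)=q(x,y)$ for all $\gamma\in\Gamma$.
We join distinct $x,y\in V$ by an edge when $q(x,y)+q(y,x)>0$, and assume that the resulting graph $G$ is connected.
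Every site $x$ holds an opinion $\eta(x)\in\{0,1\}$, and at rate $1$ replaces it by the opinion of a site drawn from $q(x,\cdot)$.
The main examples are the nearest neighbor model on a locally finite transitive graph, with $\Gamma$ its automorphism group, and the model given by a random walk on a countable group $V=\Gamma$.

Write $\rho_p$ for the product $\Bern(p)$ measure, and $\cM_t\rho_p$ for the law at time $t$ of the model started from $\rho_p$.
The model is dual to coalescing random walks with transition kernel $P_t:=e^{t(q-I)}$ (see \cite[Chapter V]{Lig85}).
If walkers start from a finite set $K$ and $N_t(K)$ of them remain at time $t$, then
\begin{equation}\label{eq:dual}
\cM_t\rho_p[\eta\equiv1\text{ on }K]=\E\big[p^{N_t(K)}\big].
\end{equation}
Hence $\cM_t\rho_p$ converges weakly to a stationary distribution $\mu_p$. Its nature depends on the condition
\begin{equation}\label{eq:T}
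\text{two independent walks from $o$ almost surely have a bounded set of meeting times.}\tag{T}
\end{equation}
When \eqref{eq:T} fails, $\mu_p$ is a mixture of the two constant configurations, and for symmetric $q$ the condition is just transience (Lemma \ref{lem:dich}).
For $V=\Gamma=\Z^d$ it is transience of the symmetrized walk.
We ask in which senses $\mu_p$ can be generated from independent randomness.

\begin{defn}
A process $X$ indexed by $V$, or its law, is a \emph{factor of IID} if $X=\varphi(\xi)$ for an IID process $\{\xi(v)\}_{v\in V}$ and a measurable map $\varphi$ commuting with $\Gamma$.
When $G$ is locally finite, the factor is \emph{finitary} if $X(o)$ is determined by the values of $\xi$ in a ball around $o$, whose radius is an almost surely finite stopping time.
When $V=\Gamma$, a \emph{Bernoulli shift} is an IID process with finitely many values, acted on by translations.
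\end{defn}

Answering a question of Steif and Tykesson \cite{ST19}, Sly and Zhang \cite{SZ22} proved that for the nearest neighbor model on $\Z^d$, $d\ge3$, the measure $\mu_p$ is a factor of IID, and therefore isomorphic to a Bernoulli shift.
Our first result needs no assumption on the geometry, the symmetry or the tails of $q$.

\begin{theorem}\label{thm:factor}
Let $0<p<1$. Then $\mu_p$ is a factor of IID if and only if \eqref{eq:T} holds.
If \eqref{eq:T} holds and $V=\Gamma$ is a countable amenable group, then $\mu_p$ is isomorphic to a Bernoulli shift.
\end{theorem}

Our second result decides when the factor can be made finitary.
We say that $q$ has \emph{finite range} if its rows have finite support. If $q$ is also doubly stochastic, then $G$ is locally finite.
Recall that $G$ is \emph{nonamenable} if $\inf_K|\partial K|/|K|>0$, where $K$ runs over nonempty finite sets and $\partial K$ is the edge boundary.

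\begin{theorem}\label{thm:finitary}
Let $0<p<1$, and let $q$ be doubly stochastic with finite range.
Then $\mu_p$ is a finitary factor of IID if and only if $G$ is nonamenable.
\end{theorem}

The hypothesis on $q$ holds for every finitely supported walk on a group, and for simple random walk on every transitive graph, unimodular or not.
For the nearest neighbor model there are thus three cases. On a recurrent graph $\mu_p$ is not a factor of IID. On a transient amenable graph it is a factor of IID, but not a finitary one. On a nonamenable graph it is a finitary factor of IID.

The difficulty in both theorems is that $\mu_p$ is obtained by coloring the clusters of the coalescing walks independently, and these clusters are infinite (see \cite{BK26} for their indistinguishability).
In \cite{SZ22} the walks are extended over dyadic time intervals, with a bias that depends on their colors, and heat kernel estimates show that the probabilities of recoloring are summable.
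For Theorem \ref{thm:factor} we work forward in time instead, and update each opinion by comparing a uniform variable with a local average.
Between two copies driven by the same noise, discrepancies of opposite signs cancel, as in Liggett's coupling of exclusion processes \cite{Lig76}.
A differential inequality for pairs of discrepancies then shows that the stationary process is a function of the noise.

This does not give a finitary factor by coupling from the past, since the two constant configurations are absorbing.
For Theorem \ref{thm:finitary} we build an increasing sequence of partial configurations.
If the opinions at some past time have local averages close to $p$, then most present opinions can be decided without knowing anything else about that time. Here we use a form of the idea from \cite{SZ22} that a walker may receive its color before its path.
No finite observation can confirm that the averages are typical at all scales. We therefore first draw a sparse IID set of marks, and afterwards sample the past, with exactly its correct law, in such a way that atypical averages occur only at marked sites.
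This is possible because $P_t$ contracts $\ell^2(V)$ exponentially on a nonamenable graph.
The sampling step combines Beck's freezing method for the local lemma \cite{Bec91} with the dilution method of Liggett, Schonmann and Stacey \cite{LSS97}.

The closest earlier result to Theorem \ref{thm:finitary} is due to Ray and Spinka \cite{RS23}. They characterize amenability by finitary codings of the low temperature Ising plus state and of the infinite clusters of dense percolation, also using dilution. The link between domination and finitary coding is developed further in \cite{Spi25}.
The amenable half of Theorem \ref{thm:finitary} is the easy one. It uses the standard large deviation obstruction (cf.\ \cite{BS99}), and the anomalous large deviations of $\mu_p$ on $\Z^d$ are well known (see e.g.\ \cite{LS88}).
Recent preprints settle the factor of IID problem for the free Ising model on trees \cite{OAIa} and for strongly Rayleigh processes \cite{OAIb}; these classes do not contain $\mu_p$.
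We do not decide whether $\mu_p$ is isomorphic to a Bernoulli shift on nonamenable groups, nor whether Theorem \ref{thm:finitary} extends to kernels of infinite range.

\section{Coupling of two initial states}\label{sec:sync}
This section proves Theorem \ref{thm:factor}, so $q$ is arbitrary.
Let $\theta(s)$ be the probability that two independent walks from $o$ are at the same site at some time in $[s,\infty)$. Then \eqref{eq:T} says that $\theta(s)\to0$.
We first record a standard dichotomy.

\begin{lemma}\label{lem:dich}
If \eqref{eq:T} fails, then $\mu_p$ is supported on the two constant configurations.
If $q$ is symmetric, then \eqref{eq:T} is equivalent to transience.
\end{lemma}
\begin{proof}
Since $q(o,o)<1$, two walks at the same site separate after an exponential time. The probability $\chi$ that they meet again does not depend on the site.
If $\chi<1$, the number of meetings is geometric, so \eqref{eq:T} holds and the expected time spent together is finite.
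If $\chi=1$, then \eqref{eq:T} fails and this time is infinite. In that case walks from $x$ and $y$ meet almost surely whenever $q(x,y)>0$, so $\eta(x)=\eta(y)$ under $\mu_p$, and $\eta$ is constant as $G$ is connected.
Finally, for symmetric $q$ the expected time spent together is $\int_0^\infty P_{2t}(o,o)\,dt$.
\end{proof}

We use a version of the basic coupling \cite[Chapter III]{Lig85}. Put $\bar q:=(I+q)/2$.
The \emph{noise} consists of independent rate $2$ Poisson processes on $\R$, one for each site, whose points carry independent uniform $[0,1]$ variables.
At a point $(t,u)$ of the site $x$ we set
\begin{equation}\label{eq:update}
\eta_t(x):=\one\{u<\bar q\eta_{t-}(x)\}.
\end{equation}
A $0$ at $x$ then flips at rate $q\eta(x)$ and a $1$ at rate $1-q\eta(x)$, so this is the Voter Model.

Given a starting time $t_0$ and an initial state independent of the later noise, \eqref{eq:update} has a unique adapted solution, also when $q$ has infinite range.
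Indeed, if two adapted processes $\eta,\xi$ are inserted in the right hand side, the outputs differ at $x$ at some time before $t$ with probability at most $2\int_{t_0}^t\sup_y\PP[\eta_s(y)\ne\xi_s(y)]\,ds$. So Picard iteration converges, and Gronwall's inequality gives uniqueness.
The solution is therefore a measurable equivariant function of the initial state and the noise.

\begin{prop}\label{prop:sync}
Let $\eta_t,\xi_t$, $t\ge0$, solve \eqref{eq:update} with the same noise.
Suppose that $(\eta_0,\xi_0)$ has a $\Gamma$-invariant law and is independent of the noise after time $0$, and that $\eta_0\sim\cM_r\rho_p$ and $\xi_0\sim\cM_{r'}\rho_p$ for some $r,r'\ge0$.
Then for every $s>0$, integer $n\ge1$ and $t\ge ns$,
\[
\PP[\eta_t(o)\ne\xi_t(o)]^2\le\theta(s)+4/n.
\]
\end{prop}

Before proving this we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:factor}]
A factor of IID on an infinite transitive set is ergodic, so \eqref{eq:T} is necessary by Lemma \ref{lem:dich}.

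Assume \eqref{eq:T}. Take $\zeta\sim\rho_p$ independent of the noise, and let $\eta^T$ be the solution started from $\zeta$ at time $-T$.
For $T'\ge T\ge ns$, Proposition \ref{prop:sync} applies to $\eta^T$ and $\eta^{T'}$ from time $-T$ on, and gives
$\PP[\eta^T_0(o)\ne\eta^{T'}_0(o)]^2\le\theta(s)+4/n$.
Thus $\eta_0^T(o)$ is Cauchy in probability as $T\to\infty$, and along a deterministic subsequence $\eta^T_0$ converges almost surely at every site.
Each $\eta_0^T$ is a factor of the same IID process and has law $\cM_T\rho_p$. So the limit is a factor of IID with law $\mu_p$.

For a countably infinite amenable group, every factor of an IID process is isomorphic to an IID process, and IID processes of equal entropy are isomorphic \cite{OW87}.
Since the entropy of $\mu_p$ is at most $\log2$, the last statement follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sync}]
Let $D_t^+:=(\eta_t-\xi_t)^+$ and $D_t^-:=(\xi_t-\eta_t)^+$, and put
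\[
g_t(x):=\min\{\bar qD_t^+(x),\bar qD_t^-(x)\},\qquad h(t):=\E[D^+_t(o)+D_t^-(o)].
\]
An update at $x$ produces $D^\pm(x)=1$ with probability $\bar qD^\pm(x)-g(x)$. Hence $D^\pm_t(x)$ has drift
\begin{equation}\label{eq:drift}
2\big(\bar qD^\pm_t-g_t-D^\pm_t\big)(x)=(q-I)D^\pm_t(x)-2g_t(x).
\end{equation}
By invariance the expectations of $D_t^\pm(x)$ and $g_t(x)$ do not depend on $x$, so $h'(t)=-4\E[g_t(o)]\le0$.

Let $u_t(x,y):=\E[D_t^+(x)D_t^-(y)]$, and let $\cL:=(q-I)\otimes I+I\otimes(q-I)$ be the generator of two independent walks. We claim that on all of $V^2$,
\begin{equation}\label{eq:pair}
\partial_tu_t\ge\cL u_t+h'(t).
\end{equation}
For $x\ne y$ the two sites are never updated together, so \eqref{eq:drift} gives
\[
\partial_tu_t(x,y)=\cL u_t(x,y)-2\E[g_t(x)D_t^-(y)+D_t^+(x)g_t(y)]\ge\cL u_t(x,y)-4\E[g_t(o)].
\]
On the diagonal $u_t(x,x)=0$ for all $t$, and
\[
\cL u_t(x,x)=\E[D_t^-(x)\,qD_t^+(x)+D_t^+(x)\,qD_t^-(x)].
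\]
If $D_t^-(x)=1$, then $\bar qD^-_t(x)\ge\frac12\ge\bar qD_t^+(x)=\frac12qD_t^+(x)$, so $qD_t^+(x)=2g_t(x)$. The same holds with the signs exchanged.
Thus $\cL u_t(x,x)\le2\E[g_t(o)]$, and \eqref{eq:pair} is proved.

The operator $\cL$ is bounded on $\ell^\infty(V^2)$ and generates the Markov semigroup $P_s\otimes P_s$. Integrating \eqref{eq:pair} therefore gives $u_{t+s}\ge(P_s\otimes P_s)u_t+h(t+s)-h(t)$. At $(o,o)$ this reads
\begin{equation}\label{eq:cross}
\E\big[P_sD_t^+(o)\,P_sD_t^-(o)\big]\le h(t)-h(t+s).
\end{equation}
By \eqref{eq:dual}, the covariance of $\eta_t(y)$ and $\eta_t(z)$ is at most $p(1-p)$ times the probability that independent walks from $y$ and $z$ ever meet.
So $P_s\eta_t(o)$ has mean $p$ and variance at most $\theta(s)/4$, and so does $P_s\xi_t(o)$. With \eqref{eq:cross} we obtain
\[
\begin{split}
h(t)^2\le\E\big[\big(P_s(D_t^++D_t^-)(o)\big)^2\big]
&=\E\big[\big(P_s(\eta_t-\xi_t)(o)\big)^2\big]+4\E\big[P_sD_t^+(o)\,P_sD_t^-(o)\big]\\
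&\le\theta(s)+4\big(h(t)-h(t+s)\big).
\end{split}
\]
Average this over $t=0,s,\ldots,(n-1)s$, and use that $h$ is nonincreasing with values in $[0,1]$.
\end{proof}

\section{Sampling with prescribed marks}\label{sec:marks}
For the rest of the paper $q$ is doubly stochastic with finite range.
We write $B(x,r)$ for balls in $G$, and $b(r):=|B(o,r)|\le b(1)^r$. Norms of matrices are operator norms on $\ell^2(V)$.

All finitary factors below come from one IID process, which has countably many independent uniform variables at each site. \emph{Fresh} randomness means coordinates that have not been used before.
A finitary function of finitary factors is again a finitary factor, and we use this freely.
One coordinate $\ell=\{\ell(v)\}_{v\in V}$ is set aside, and gives an equivariant ordering of every finite set of sites.

The aim of this section is to sample an IID field so that its large deviations fall inside a given sparse IID set.

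\begin{defn}\label{defn:tests}
Let $(\Omega,\pi)$ be a standard probability space, and let $\cE$ be a finitary factor that includes $\ell$.
A \emph{system of tests with range $r$ and norm $\lambda$} is a family of bounded functions $f_{x,i}:\Omega^V\to\R$, for $x\in V$ and $i\in\{0,1\}$, depending on $\cE$ in a jointly measurable, equivariant and finitary way, such that almost surely:
\begin{enumerate}[(a)]
\item $f_{x,i}$ depends only on the coordinates in $B(x,r)$;
\item changing the coordinate $v$ changes $f_{x,i}$ by at most $a(x,v)$, for a nonnegative matrix $a$ with $\|a\|\le\lambda$.
\end{enumerate}
We write $\pi(f_{x,i})$ for the integral of $f_{x,i}$ against $\pi^V$, with $\cE$ fixed.
\end{defn}

\begin{prop}\label{prop:marks}
Take a system of tests with range $r$ and norm $\lambda$, and $\varepsilon,\delta\in(0,1]$ with
\begin{equation}\label{eq:cond}
\beta:=2\exp\Big(-\frac{\varepsilon^2}{18\lambda^2}\Big)\le\frac{\delta}{8\,b(2r)^2}.
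\end{equation}
Let $M$ be a finitary factor which is IID $\Bern(\delta)$ and independent of $\cE$.
Then there is $\omega\in\Omega^V$, a finitary equivariant function of $\cE$, $M$ and fresh randomness, such that:
\begin{enumerate}[(i)]
\item conditional on $\cE$, the law of $\omega$ is $\pi^V$;
\item almost surely, $f_{x,i}(\omega)\ge\pi(f_{x,i})-\varepsilon$ for both $i$ and all $x$ with $M(x)=0$.
\end{enumerate}
\end{prop}

The proof reduces the problem to finite sets. There we use the following lemma, which is proved in Appendix \ref{app:dom}.

\begin{lemma}\label{lem:dom}
Consider a finite graph on a set $I$, in which every closed neighborhood has at most $\Delta$ elements.
Let $X\subset I$ be random, with $X\cap K$ and $X\cap K'$ independent whenever $K,K'$ are disjoint and not joined by an edge.
Suppose that $\PP[K\subset X]\le\beta^{|K|}$ for all $K\subset I$, where $\beta\le\delta/(8\Delta^2)$ and $0<\delta\le1$.
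Let $X^+$ be the union of $X$ with an independent site percolation of density $\delta/2$.
Then $\PP[x\in X^+\mid X^+\cap J]\le\delta$ for all $J\subset I$ and $x\in I\setminus J$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:marks}]
We condition on $\cE$ throughout. By \eqref{eq:cond} we have $a(x,v)\le\lambda\le\varepsilon/6$.

\emph{Step 1: revealing most coordinates.}
Draw $\omega^0\sim\pi^V$ from fresh randomness, and go through the sites in increasing order of $\ell$.
At any stage let $\bar f_{x,i}$ be $f_{x,i}$ with the revealed coordinates of $\omega^0$ inserted and all others integrated against $\pi$.
Call $x$ \emph{endangered} if $\bar f_{x,i}\le\pi(f_{x,i})-\varepsilon/3$ for some $i$.
At its turn, a site $v$ is \emph{skipped} if some $x\in B(v,r)$ is endangered, and otherwise $\omega^0(v)$ is revealed.

The decision at $v$ depends only on earlier sites in $B(v,2r)$.
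The expected number of chains of $n$ steps from $v$, with steps of length at most $2r$ and decreasing labels, is at most $b(2r)^n/n!$.
So for almost every $\ell$ each decision depends on finitely many earlier ones, and the procedure is well defined and finitary.

Let $H$ be the set of sites that are endangered at the end, and $W$ the set of skipped sites.
Once $x$ is endangered, nothing more is revealed in $B(x,r)$. Therefore every site of $W$ is within distance $r$ of $H$, and at the end
\begin{equation}\label{eq:half}
\bar f_{x,i}\ge\pi(f_{x,i})-\varepsilon/3-\lambda\ge\pi(f_{x,i})-\varepsilon/2\qquad\text{for all }x,i.
\end{equation}
The procedure never looks at $M$ or at the skipped coordinates. So given its outcome, these coordinates are still IID with law $\pi$, and $M$ is still IID $\Bern(\delta)$.

\emph{Step 2: the skipped sites form finite components.}
Fix a finite set $K$ and indices $i(x)$ for $x\in K$.
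Run the procedure on the finitely many sites on which the decisions within distance $r$ of $K$ depend.
Then $\sum_{x\in K}\bar f_{x,i(x)}$ is a martingale, whose increment at $v$ is at most $c_v:=\sum_{x\in K}a(x,v)$ in absolute value. Moreover
\begin{equation}\label{eq:l2}
\sum_vc_v^2=\|a^{\mathsf T}\one_K\|_2^2\le\lambda^2|K|.
\end{equation}
Azuma's inequality and a union bound over the indices give
\[
\PP[K\subset H]\le2^{|K|}\exp\Big(-\frac{(\varepsilon|K|/3)^2}{2\lambda^2|K|}\Big)=\beta^{|K|}.
\]
Since $\beta b(4r)\le\beta b(2r)^2<1$, counting paths shows that almost surely $H$ contains no infinite self-avoiding path with steps of length at most $4r$.
Hence, if we connect sites of $W$ at distance at most $2r$, all components of $W$ are finite.

\emph{Step 3: filling in the components.}
Set $\omega:=\omega^0$ off $W$, and condition on the outcome of Step 1.
Say that $x$ \emph{fails} if $f_{x,i}<\pi(f_{x,i})-\varepsilon$ for some $i$.
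For a component $C$ of $W$, let $I_C$ be the set of sites within distance $r$ of $C$.
These sets are disjoint, and the only skipped coordinates that enter the tests at $I_C$ are those in $C$.
By \eqref{eq:half}, no site outside $\bigcup_CI_C$ fails.

Suppose for the moment that the coordinates in $C$ are drawn from $\pi^C$, and let $X$ be the set of failing sites in $I_C$.
By \eqref{eq:half}, a failure requires a further drop of $\varepsilon/2$. So \eqref{eq:l2} and Azuma's inequality again give $\PP[K\subset X]\le\beta^{|K|}$.
Failures in sets at distance greater than $2r$ are independent. Thus Lemma \ref{lem:dom} applies with $\Delta=b(2r)$. Let $X^+$ be as in that lemma.

We now sample in the opposite order, first $X^+$ and then the coordinates.
Go through $I_C$ in increasing order of $\ell$. At $x$, let $\delta_x\le\delta$ be the conditional probability that $x\in X^+$, given the choices made so far.
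If $M(x)=0$ we leave $x$ out, and if $M(x)=1$ we include it with probability $\delta_x/\delta$.
The resulting set has the law of $X^+$, and lies in $\{M=1\}$.
Finally, draw $\omega|_C$ from its conditional law given $X^+$.
All these choices use fresh randomness at the site of $C$ with the smallest label.

Then $\omega|_C$ has law $\pi^C$, and every failing site of $I_C$ lies in $X^+\subset\{M=1\}$.
Different components use disjoint marks and disjoint randomness, so they are filled in independently. This proves (i) and (ii).
The construction is equivariant, and it is finitary because the components are finite.
\end{proof}

\section{Coupling of two scales}\label{sec:scales}
In this section $G$ is nonamenable, and we write $p_1:=p$, $p_0:=1-p$.
The symmetric stochastic matrix $(q+q^{\mathsf T})/2$ is bounded below on the edges of $G$, so its norm is $1-\alpha$ for some $\alpha>0$, by Cheeger's inequality \cite[Section 6.2]{LP16}.
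Differentiating $\|P_tf\|_2^2$ in $t$ gives
\begin{equation}\label{eq:gap}
\|P_t\|\le e^{-\alpha t}.
\end{equation}

\subsection{Arrows and partial configurations}
A field of \emph{arrows of duration $t$} consists of a rate $1$ Poisson process on $[0,t]$ at each site $v$, called its \emph{clock}, and an independent \emph{target} with law $q(v,\cdot)$ for each clock point.
A walker jumps to the target of every clock point that it meets; we count a jump even if the target is $v$ itself.
The \emph{ancestor map} $A:V\to V$ sends $x$ to the final position of the walker from $x$.
For a configuration $Z$ with any set of opinions, $Z\circ A$ is distributed as the Voter Model at time $t$ started from $Z$.

To regard arrows as an IID field with values in a fixed space, we encode each target by a uniform variable, and decode it using the order $\ell$ on $B(v,1)$.
The decoded arrows have the same law whether or not we condition on $\ell$.

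The \emph{cone} of a site $y$ is the set of clock points that the walker from $y$ meets for at least one possible choice of the targets. It depends only on the clocks.
Consider chains of $n$ clock points that start at a given site, are monotone in time, and have consecutive sites equal or adjacent. Their expected number is at most $2(b(1)t)^n/n!$.
It follows that $A(y)$, $A^{-1}(y)$, the cone of $y$, and the set of sites whose cones meet it, are all found by an almost surely finite exploration.

The next lemma says that the remaining walkers are sparse. It does not need nonamenability, and is proved in Appendix \ref{app:sparse}. On $\Z^d$ its second part is in \cite{SZ22}.

\begin{lemma}\label{lem:sparse}
Let $A$ be an ancestor map of duration $t$, and $\sigma_t:=\PP[o\in A(V)]$. Then $\sigma_t\to0$ as $t\to\infty$, and for $y\ne z$,
\[
\PP[A(o)=y,\ z\in A(V)]\le\sigma_t\,\PP[A(o)=y].
\]
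\end{lemma}

A \emph{partial configuration} is an element of $\{0,1,*\}^V$, where $*$ stands for an undecided opinion.
We write $Z\preceq Z'$ if $Z'(x)=Z(x)$ whenever $Z(x)\ne*$.
In the Voter Model started from a partial configuration, $*$ is treated as a third opinion.

\subsection{Deciding opinions in advance}\label{ssec:seed}
Let $L$ be a large integer. Two further parameters $\tau=\tau(L)$ and $R=R(L)$ will be fixed in Lemma \ref{lem:seed}.
The \emph{data of scale $L$} are a pair $(\cG,M)$, made of the following independent fields.
\begin{itemize}
\item $\cG$ consists of arrows of duration $\tau$ with ancestor map $A$, arrows of duration $L$ with ancestor map $A'$, and uniform $[0,1]$ variables $\{U_y\}_{y\in V}$.
\item $M=\{M_s\}_{s\ge1}$, where the \emph{layer} $M_s$ is an IID $\Bern((L+s)^{-2})$ field.
\end{itemize}
A site $y$ is \emph{marked} if $M_s(y)=1$ for some $s$. This has probability at most $1/L$.

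In this subsection, clocks and cones are those of the second field of arrows.
Call $y\in A(V)$ \emph{isolated} if its cone is disjoint from the cones of all other sites of $A(V)$. Define
\[
\begin{split}
\nu(y,z)&:=\PP[A'(y)=z\mid\text{clocks}],\\
k_0(y,z)&:=\PP[A'(y)=z,\text{ with between $L/2$ and $2L$ jumps}\mid\text{clocks}],
\end{split}
\]
and $m(y):=\sum_zk_0(y,z)$.
Given the clocks, the targets followed by a walker are an initial segment of a Markov chain with kernel $q$.
Also, $\int_{L/4}^\infty e^{-t}\frac{t^n}{n!}dt=\PP[\Poi(L/4)\le n]\ge\frac12$ for $n\ge L/2$.
Hence $k_0\le\sum_{n\ge L/2}q^n\le2\int_{L/4}^\infty P_t\,dt$ entrywise, and by \eqref{eq:gap},
\begin{equation}\label{eq:k0}
\|k_0\|\le2\alpha^{-1}e^{-\alpha L/4}.
\end{equation}

For a partial configuration $Z$ we define $\Psi(Z)$ as follows. Let $x\in V$ and $y=A(x)$.
If $y$ is not isolated, put $\Psi(Z)(x):=Z(A'(y))$. If $y$ is isolated, put
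\begin{equation}\label{eq:Psi}
\Psi(Z)(x):=\begin{cases}
1,&\text{if }U_y<\nu(y,\{Z=1\}),\\
0,&\text{if }1-U_y\le\nu(y,\{Z=0\}),\\
*,&\text{otherwise.}
\end{cases}
\end{equation}
The map $\Psi$ preserves $\preceq$, and $\Psi(Z)$ is a finitary function of $\cG$ and $Z$.

\begin{lemma}\label{lem:Psi}
For each fixed $Z$, $\Psi(Z)$ is distributed as the Voter Model at time $\tau+L$ started from $Z$.
\end{lemma}
\begin{proof}
Condition on $A$, on the clocks, and on the targets outside the cones of isolated sites.
This fixes $A'(y)$ for all $y\in A(V)$ that are not isolated.
For isolated $y$ the endpoints $A'(y)$ depend on disjoint sets of targets, so they are independent with laws $\nu(y,\cdot)$.
Thus $\Psi(Z)$ and $Z\circ A'\circ A$ have the same conditional law.
\end{proof}

We now make a guess at $\Psi(Z)$ that does not look at $Z$. Again with $y=A(x)$, let
\begin{equation}\label{eq:guess}
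\Sigma^\circ(x):=\begin{cases}
1,&\text{if $y$ is isolated and unmarked, and }U_y<m(y)p_1-3/L,\\
0,&\text{if $y$ is isolated and unmarked, and }1-U_y\le m(y)p_0-3/L,\\
*,&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{seed} $\Sigma$ is a finite range version of this guess.
For $i\in\{0,1\}$ put $\Sigma(x):=i$ if the event $\Sigma^\circ(x)=i$ has conditional probability one given the decoded data in $B(x,R)$. Otherwise put $\Sigma(x):=*$.
Then $\Sigma(x)$ is a function of the data in $B(x,R)$, and $\Sigma\preceq\Sigma^\circ$ almost surely.

\begin{lemma}\label{lem:seed}
For all large $L$ there are positive integers $\tau(L)$ and $R(L)$ such that:
\begin{enumerate}[(i)]
\item $\PP[\Sigma(o)=i]\ge p_i-7/L$ for $i=0,1$;
\item almost surely, $\Sigma\preceq\Psi(Z)$ for every partial configuration $Z$ satisfying
\begin{equation}\label{eq:typical}
k_0(y,\{Z=i\})\ge m(y)p_i-3/L\qquad\text{for both $i$ and all unmarked $y$.}
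\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from $\nu\ge k_0$, by comparing \eqref{eq:Psi} and \eqref{eq:guess}.

For (i), let $n(y)<\infty$ be the number of other sites whose cones meet the cone of $y$. Its law does not depend on $y$ or $\tau$.
Conditioning on the clocks and using Lemma \ref{lem:sparse}, we get
\[
\PP[A(o)\text{ is not isolated}]\le\E[\min\{1,\sigma_\tau n(o)\}].
\]
Choose $\tau$ so that this is at most $1/L$.
For large $L$ we also have $\E[m(A(o))]=\PP[L/2\le\Poi(L)\le2L]\ge1-1/L$.
So the condition on $U_{A(o)}$ for the value $i$ in \eqref{eq:guess} has probability at least $p_i-4/L$, and $\PP[\Sigma^\circ(o)=i]\ge p_i-6/L$.
Since $\Sigma^\circ$ is a finitary function of the data, we can choose $R$ with $\PP[\Sigma(o)\ne\Sigma^\circ(o)]\le1/L$.
\end{proof}

\subsection{Refining a seed}
We next couple the scales $L$ and $7L$. Put $T=T(L):=R(7L)^2$.
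Let $\cA$ consist of $T$ independent fields of arrows of duration $1$, with ancestor maps $A_1,\ldots,A_T$, and define
\[
\Theta(Z):=\Psi(Z\circ A_T\circ\cdots\circ A_1).
\]
This map preserves $\preceq$. It depends on $\cG$ and $\cA$, but not on $M$.
If $\cG$ and $\cA$ are independent, then by Lemma \ref{lem:Psi} it runs the Voter Model for time $\tau+L+T$.

\begin{prop}\label{prop:step}
There is an integer $L_0$ such that the following holds for $L\ge L_0$.
Let $(\cE,\cG,M)$ be a finitary factor, where $\cE$ includes $\ell$, and $(\cG,M)$ are data of scale $L$ independent of $\cE$.
Then, using fresh randomness, one can construct a finitary factor $(\cA,\cG',M')$ such that:
\begin{enumerate}[(i)]
\item conditional on $(\cE,\cG)$, the arrows $\cA$ have the law above, and $(\cG',M')$ are data of scale $7L$ independent of $\cA$;
\item the seeds $\Sigma$ of $(\cG,M)$ and $\Sigma'$ of $(\cG',M')$ satisfy $\Sigma\preceq\Theta(\Sigma')$ almost surely.
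\end{enumerate}
\end{prop}

The new fields do depend on $M$. This causes no harm, since $M$ does not enter $\Theta$.

\begin{proof}
For $s\ge1$ let
\[
r_s:=\big\lceil\sqrt{L+s}\,\big\rceil,\qquad Q_s:=e^{-1}\sum_{n=0}^{r_s}\frac{q^n}{n!},\qquad k_s:=k_0Q_1\cdots Q_s .
\]
As $Q_s\le P_1$ entrywise, we have $\|Q_s\|\le e^{-\alpha}$.
The rows of $Q_s$ sum to at least $1-1/r_s!$, and $\sum_{s\ge1}1/r_s!\le1/L$ for large $L$. Hence
\begin{equation}\label{eq:mass}
m(y)-1/L\le k_T(y,V)\le1.
\end{equation}

Write $\omega_{T+1}:=(\cG',M')$, and for $1\le s\le T$ write $\omega_s$ for the $s$-th field of arrows in $\cA$.
We construct these fields in the order $\omega_{T+1},\omega_T,\ldots,\omega_1$. They define partial configurations by $Z_T:=\Sigma'$ and
\[
Z_{s-1}(z):=\begin{cases}Z_s(A_s(z)),&\text{if the walker from $z$ makes at most $r_s$ jumps in $\omega_s$},\\ *,&\text{otherwise},\end{cases}
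\]
for $1\le s\le T$. In particular $Z_0\preceq\Sigma'\circ A_T\circ\cdots\circ A_1$.

Fix $1\le s\le T+1$, and suppose that $\cE_s:=(\cE,\cG,\omega_{T+1},\ldots,\omega_{s+1})$ has been constructed.
Given $\cE_s$, the value $Z_{s-1}(z)$ is a function of $\omega_s$ on $B(z,r_s)$. For $s=T+1$ this holds because $r_{T+1}\ge R(7L)$.
Consider the following functions of $\omega_s$:
\[
f^s_{y,i}:=\sum_zk_{s-1}(y,z)\one\{Z_{s-1}(z)=i\}.
\]
They form a system of tests, with range $2L+r_1+\cdots+r_s\le3(L+s)^2$.
In Definition \ref{defn:tests} we can take $a(y,v)=\sum_{z\in B(v,r_s)}k_{s-1}(y,z)$. By \eqref{eq:k0},
\[
\|a\|\le b(r_s)\,\|k_{s-1}\|\le b(1)^{r_s}\cdot2\alpha^{-1}e^{-\alpha L/4-\alpha(s-1)}\le Ce^{-\alpha(L+s)/5},
\]
where $C$ denotes constants depending only on $q$.
Take $\varepsilon=\delta=(L+s)^{-2}$. The left side of \eqref{eq:cond} is then doubly exponentially small in $L+s$, while the right side is at least $e^{-C(L+s)^2}$.
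So \eqref{eq:cond} holds for every $s\ge1$ once $L\ge L_0$.

We define $\omega_s$ by Proposition \ref{prop:marks}, applied to these tests and the layer $M_s$.
This is allowed because $\cE_s$ is a function of $\cE$, $\cG$, the layers $M_{s+1},\ldots,M_{T+1}$ and independent randomness, and so is independent of $M_s$.
Each $\omega_s$ has its required law conditional on $\cE_s$, which proves (i).

For (ii), we compute the means of the tests. For $s\le T$, the mean of $f^s_{y,i}$ given $\cE_s$ is
\[
\sum_{z,z'}k_{s-1}(y,z)Q_s(z,z')\one\{Z_s(z')=i\}=f^{s+1}_{y,i}.
\]
By \eqref{eq:mass} and Lemma \ref{lem:seed}(i) at scale $7L$, the mean of $f^{T+1}_{y,i}$ is
\[
k_T(y,V)\,\PP[\Sigma'(o)=i]\ge k_T(y,V)(p_i-1/L)\ge m(y)p_i-2/L.
\]
If $y$ is unmarked, then every $f^s_{y,i}$ is at least its mean minus $(L+s)^{-2}$. Summing over $s$ gives
\[
k_0(y,\{Z_0=i\})=f^1_{y,i}\ge m(y)p_i-\frac2L-\sum_{s\ge1}\frac1{(L+s)^2}\ge m(y)p_i-\frac3L.
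\]
Thus $Z_0$ satisfies \eqref{eq:typical}, and Lemma \ref{lem:seed}(ii) yields $\Sigma\preceq\Psi(Z_0)\preceq\Theta(\Sigma')$.
\end{proof}

\section{Iteration over scales and the finitary dichotomy}\label{sec:iterate}
We now prove the two directions of Theorem \ref{thm:finitary}.

\begin{proof}[Proof of Theorem \ref{thm:finitary} for nonamenable $G$]
Let $L_j:=7^jL_0$. Sample data $(\cG_1,M^1)$ of scale $L_1$, independently of $\ell$.
For $j=1,2,\ldots$, apply Proposition \ref{prop:step} to $(\cG_j,M^j)$, with $\cE=(\ell,\cG_1,\cA_1,\ldots,\cG_{j-1},\cA_{j-1})$, to obtain $(\cA_j,\cG_{j+1},M^{j+1})$.
Let $\Sigma_j$ be the seed of $(\cG_j,M^j)$, and $\Theta_j$ the map defined by $(\cG_j,\cA_j)$. Put
\[
Y_j:=\Theta_1\circ\cdots\circ\Theta_{j-1}(\Sigma_j).
\]
Each $Y_j$ is a finitary factor. Since $\Sigma_j\preceq\Theta_j(\Sigma_{j+1})$ and the maps preserve $\preceq$, almost surely $Y_1\preceq Y_2\preceq\cdots$.

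By Proposition \ref{prop:step}(i), the fields $\cG_1,\cA_1,\ldots,\cG_{j-1},\cA_{j-1},\cG_j,M^j$ are independent.
So $Y_j$ has the law of $\Sigma_j\circ A^{(j)}$, where $A^{(j)}$ is an independent ancestor map of duration
\[
t_j:=\sum_{i=1}^{j-1}\big(\tau(L_i)+L_i+T(L_i)\big).
\]
In particular $\PP[Y_j(o)=*]\le14/L_j\to0$, by Lemma \ref{lem:seed}.
Hence almost surely every site $x$ has a first $j$ with $Y_j(x)\ne*$. We call this value $Y(x)$; it is shared by all later $Y_j$. The process $Y$ is a finitary factor of IID.

It remains to identify its law. Write $R_j:=R(L_j)$, so that $t_j\to\infty$ and $t_j\ge R_j^2$ for $j\ge2$.
Two coalescing walkers move independently until they meet, and the entries of $P_t$ are at most $e^{-\alpha t}$. Thus for any $x,x'$,
\[
\PP\big[0<\operatorname{dist}(A^{(j)}(x),A^{(j)}(x'))\le2R_j\big]\le b(2R_j)e^{-\alpha t_j}\le b(1)^{2\sqrt{t_j}}e^{-\alpha t_j}\to0.
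\]
The values of $\Sigma_j$ at sites with mutual distances greater than $2R_j$ are independent, and $|\PP[\Sigma_j(o)=1]-p|\le7/L_j$.
So for each finite $K$,
\[
\PP[Y\equiv1\text{ on }K]=\lim_{j\to\infty}\PP[Y_j\equiv1\text{ on }K]=\lim_{j\to\infty}\E\big[p^{N_{t_j}(K)}\big]=\mu_p[\eta\equiv1\text{ on }K].
\]
These probabilities determine the law, so $Y\sim\mu_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finitary} for amenable $G$]
Suppose that $\mu_p$ is a finitary factor of IID.
As $p<1$, for some $r$ there is an event of probability $c>0$, depending on the IID process in $B(o,r)$, on which the opinion at $o$ is almost surely $0$.
A finite set $K$ contains at least $|K|/b(2r)$ sites with disjoint balls of radius $r$. Therefore
\begin{equation}\label{eq:upper}
\mu_p[\eta\equiv1\text{ on }K]\le(1-c)^{|K|/b(2r)}.
\end{equation}
On the other hand, by \eqref{eq:dual} and Jensen's inequality the left side is at least $p^{\E[N_t(K)]}$ for every $t$.
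Since $P_s$ is doubly stochastic, the walkers from $K$ make in expectation at most $t|\partial K|$ jumps out of $K$ by time $t$.
Counting separately the remaining walkers inside and outside $K$, we get
\[
\E[N_t(K)]\le\sigma_t|K|+t|\partial K|.
\]
By Lemma \ref{lem:sparse} and amenability, we can choose first $t$ and then $K$ so that $\E[N_t(K)]/|K|$ is arbitrarily small. As $p>0$, this contradicts \eqref{eq:upper}.
\end{proof}

\appendix

\section{Domination on a finite set}\label{app:dom}
The argument is the usual induction for ratios of polymer partition functions, applied to the diluted set $X^+$.

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Fix a set $I_1\subset I$. Put $t_z:=2/\delta-1$ for $z\in I_1$ and $t_z:=-1$ otherwise, so that $t_z\ge-1$ and $|t_z|\le2/\delta$.
For $J\subset I$ define
\[
w_J:=\prod_{z\in J}\big(1+t_z\one\{z\in X\}\big)\ge0,\qquad\Xi(J):=\E[w_J].
\]
The probability that $X^+\cap J=I_1\cap J$, conditional on $X$, is a constant multiple of $w_J$.
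Let $\kappa:=\delta/(2\Delta)$. We show by induction on $|J|$ that
\begin{equation}\label{eq:ind}
\Xi(J)>0\qquad\text{and}\qquad\E[\one\{x\in X\}w_J]\le\kappa\,\Xi(J)\quad\text{for all }x\notin J.
\end{equation}
By Bayes' formula this gives $\PP[x\in X\mid X^+\cap J]\le\kappa\le\delta/2$. The independent percolation adds at most $\delta/2$, so the lemma follows.

Assume \eqref{eq:ind} for all sets smaller than $J$. For $z\in J'\subset J$ we have
\[
\Xi(J')=\Xi(J'\setminus\{z\})+t_z\E[\one\{z\in X\}w_{J'\setminus\{z\}}]\ge(1-\kappa)\,\Xi(J'\setminus\{z\}).
\]
As $\Xi(\emptyset)=1$, we get $\Xi(J)>0$.
Let $\overline C$ denote the closed neighborhood of a set $C$. Since $|\overline C|\le\Delta|C|$ and $(1-\kappa)^\Delta\ge\frac12$, we also get $\Xi(J\setminus\overline C)\le2^{|C|}\Xi(J)$.

Expand $w_J$ as a sum over subsets $J'\subset J$, and group the terms by the connected component $C$ of $x$ in $J'\cup\{x\}$. By the independence assumption,
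\[
\E[\one\{x\in X\}w_J]=\sum_{\substack{x\in C\subset J\cup\{x\}\\C\text{ connected}}}\Big(\prod_{z\in C\setminus\{x\}}t_z\Big)\PP[C\subset X]\,\Xi(J\setminus\overline C).
\]
At most $\Delta^{2(n-1)}$ connected sets of size $n$ contain $x$, as one sees by traversing a spanning tree. Therefore
\[
\frac{\E[\one\{x\in X\}w_J]}{\Xi(J)}\le2\beta\sum_{n\ge1}\Big(\frac{4\beta\Delta^2}{\delta}\Big)^{n-1}\le4\beta\le\kappa,
\]
which completes the induction.
\end{proof}

\section{Sparsity of coalescing walks}\label{app:sparse}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
The size of $A^{-1}(o)$ is distributed as the number of ones at time $t$, in the Voter Model started from a single $1$ at $o$.
When the set of ones is $K$, this number goes up at rate $\sum_{x\notin K,y\in K}q(x,y)$ and down at rate $\sum_{x\in K,y\notin K}q(x,y)$.
The two rates are equal because $q$ is doubly stochastic, and they are at most $|K|$.
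For $K\ne\emptyset$ they are at least the smallest positive entry of $q$, since $G$ is infinite and connected.
So the number of ones is a time changed simple random walk, which reaches $0$ in finite time almost surely. Hence $\sigma_t\to0$.

For the inequality, condition on the trajectory of the walker from $o$, including its jump times, and suppose that it ends at $y$.
This specifies the arrows on the space-time segments occupied by that walker, and leaves the law of the other arrows unchanged.
Resampling the arrows on these segments produces an unconditioned field of arrows.
A walker that ends at $z\ne y$ never meets the trajectory, so its path is not affected by the resampling.
The conditional probability that $z\in A(V)$ is therefore at most $\sigma_t$.
\end{proof}

\end{document}
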